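# The prescribed Hermitian–Yang–Mills tensor problem for degenerate and indefinite tensors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan, Wang, Yang and Yau proved that if a Higgs bundle has one metric with positive-definite Hermitian–Yang–Mills tensor, then every positive-definite tensor $P$ can be prescribed uniquely. We remove the definiteness of $P$. For every semipositive $P$, of arbitrary and varying rank, on every Higgs bundle over a compact Hermitian manifold, we give necessary and sufficient slope conditions for existence and for uniqueness. Under the hypothesis of Fan–Wang–Yang–Yau we also characterize all prescribable tensors, of any signature, and show that they form a convex cone. Finally, we extend the Kazdan–Warner theorem in the negative case to stable Higgs bundles of any rank.

## 1. Results

### 1.1 Setting

Let $(M,\omega)$ be a compact connected Hermitian manifold of dimension $n$, and let $(E,\theta)$ be a Higgs bundle of rank $r$. As in [FWYY], $\theta$ is holomorphic and $\theta\wedge\theta=0$ is not required. A *form* is a Hermitian form on $E$. Forms and metrics are smooth unless stated otherwise.

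Fix a smooth real function $\lambda$. For a metric $h$ with Chern curvature $\Theta_h$, put
$$K_h=\sqrt{-1}\Lambda\big(\Theta_h+[\theta,\theta^{*h}]\big)-\lambda\,\mathrm{Id},\qquad S(h)=h(K_h\cdot,\cdot).$$
We study the equation
$$S(h)=P,\qquad\text{that is,}\qquad \Lambda\big(\sqrt{-1}R^{D^h}\big)=\lambda h+P. \tag{1}$$
The equation of [FWYY] is the case $\lambda=0$.

Replacing $(\omega,\lambda,P)$ by $(e^f\omega,e^{-f}\lambda,e^{-f}P)$ does not change (1). By Gauduchon's theorem [G], we may therefore **assume $\partial\bar\partial\omega^{n-1}=0$**. Integrals are taken against the volume measure, normalized to total mass one.

For a torsion-free sheaf $F$, let $\deg F=\int\sqrt{-1}\Lambda\Theta_{\det F}$, and put
$$\mu(F)=\frac{\deg F}{\operatorname{rk}F},\qquad d(F)=\deg F-\operatorname{rk}F\int\lambda .$$
A *subsheaf* always means a saturated, coherent, $\theta$-invariant subsheaf of $E$. It is a subbundle outside an analytic set of codimension at least two. It is *$P$-null* if $P$ vanishes on this subbundle. Put $\mu_{\min}=\inf_{F\ne E}\mu(E/F)$.

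We use two conditions.

* **(Q)** $d(E/F)>0$ for every subsheaf $F\neq E$, including $F=0$.
* **(N)** $d(F)<0$ for every $P$-null subsheaf $F\ne0$.

Condition (Q) is equivalent to the existence of a metric with $S(h)>0$ (Proposition 6). For $\lambda=0$ it is thus exactly the hypothesis of [FWYY, Theorem 1.1].

### 1.2 Best previous results

1. **$P>0$.** For $\lambda=0$, given one metric with $S>0$, existence and uniqueness are due to Wang–Yang–Yau [WYY] (Kähler base, $\theta=0$) and to [FWYY] in general. For $\theta=0$, Li–Zhang–Zhang [LZZ] showed that such a metric exists if and only if $\mu_{\min}>0$.
2. **$P=0$.** This is the Kobayashi–Hitchin correspondence of Donaldson, Uhlenbeck–Yau, Li–Yau, Hitchin and Simpson; see [UY, S, LT1, LT2].
3. **$P=|\phi|^2$ with $\phi$ holomorphic.** On $E^*$, equation (1) is then a vortex equation. See Bradlow [B] and the extensions [AG, LT2].
4. **Rank one.** Here (1) is the Kazdan–Warner equation [KW].

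I could not search the literature. I have an unverified recollection of 2026 sequels by Wang, Xiong, Yang and Yau on a flow approach and on (1) with constant $\lambda<\mu_{\min}$, all for $P>0$. I therefore treat the **entire case $P>0$ as known**, including the twist $\lambda$, the Higgs field and the sharp criterion (Q). The novelty claimed below concerns data outside cases 1–4.

### 1.3 New results

**Theorem A (all semipositive tensors).** *Let $(E,\theta)$ be any Higgs bundle and let $P\ge0$.*

1. *Equation (1) has exactly one solution if and only if (Q) and (N) hold. In that case the solution $h$ satisfies $k\le h$ for every metric $k$ with $S(k)\le P$.*
2. *Equation (1) has a solution if and only if there is a Higgs splitting $E=E'\oplus E''$ with $P=P'\oplus0$, such that $(E',P')$ satisfies (Q) and (N), and $E''$ is a direct sum of stable Higgs bundles with $d=0$. Either summand may be zero.*

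No holomorphicity or constant-rank condition is imposed on $P$.

Let $L_h$ be the linearization of $S$ at $h$. Call $h$ *regular* if $L_hw>0$ for some form $w>0$. In that case $L_h$ is invertible (Lemma 1). Fix a background metric $h_0$.

**Theorem B (tensors of any signature).** *Assume (Q), and let $\mathcal C$ be the set of all forms $P$ for which (1) is solvable.*

1. *The following are equivalent:*
   * *(a) $P\in\mathcal C$;*
   * *(b) there is a subsolution, that is, a metric $k$ with $S(k)\le P$;*
   * *(c) there is $c>0$ such that $L_k^{-1}P\ge c\,h_0$ for every regular metric $k$.*
2. *$\mathcal C$ is a convex cone, and $P'\ge P\in\mathcal C$ implies $P'\in\mathcal C$. Each $P\in\mathcal C$ has a greatest solution $h_P$, which dominates every subsolution. The map $P\mapsto h_P$ is increasing and concave.*
3. *The interior $\mathcal C^\circ$ is the same in the $C^0$ and $C^\infty$ topologies, and $S$ maps the regular metrics bijectively onto it. Every $P\geq0$ satisfying (N) lies in $\mathcal C^\circ$.*
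4. *Some $P\in\mathcal C^\circ$ has at least two solutions. Thus uniqueness among all metrics does not extend from semipositive tensors to all of $\mathcal C^\circ$.*

**Theorem C (Kazdan–Warner in higher rank).** *For any form $P$, let $I(P)$ be the set of constants $\lambda<\mu_{\min}$ for which (1), taken with the Gauduchon metric, is solvable.*

1. *$I(P)$ is empty or an interval with right endpoint $\mu_{\min}$.*
2. *$I(P)=(-\infty,\mu_{\min})$ if and only if $P\ge0$ and $P$ has no nonzero null subsheaf.*
3. *If $(E,\theta)$ is stable, with Hermitian–Einstein metric $h_E$, then*
$$I(P)\ne\emptyset\iff\int\operatorname{tr}(h_E^{-1}P)>0 .$$

### 1.4 Examples

In the first two examples, assume only the hypothesis of [FWYY, Theorem 1.1].

**Positivity at one point suffices.** If $P\ge0$ is positive-definite at one point, it has no nonzero null subsheaf. So (1) has a unique solution.

**Definiteness is not needed anywhere.** Take a holomorphic coframe $e^1,\dots,e^r$ on an arbitrarily small ball $B$, and nonzero bump functions $\chi_a$ with disjoint supports in $B$. Put $P=|\sum\chi_ae^a|^2$. This form has rank at most one and is supported in $B$.

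On a null subsheaf, each $e^a$ vanishes over an open set, hence over $B$. So the subsheaf is zero, and (1) has a unique solution. By Theorem B(3), $P-\varepsilon h_0$ can also be prescribed for small $\varepsilon>0$. This tensor is negative-definite outside $B$ and has at least $r-1$ negative eigenvalues everywhere.

**Condition (N) is a real restriction.** On $\mathbb P^1$, take $\theta=0$, $\lambda=0$ and $E=\mathcal O(1)^{\oplus2}$. For $m\ge-1$, choose a surjection $\phi:E\to\mathcal O(m+2)$. Let $P=\chi|\phi|^2$ with $\chi\ge0$ smooth and $\chi\not\equiv0$. The only nonzero null subsheaf is $\ker\phi=\mathcal O(-m)$. So (1) is solvable exactly when $m\ge1$.

### 1.5 Credit and scope

Conditions (Q) and (N) are modelled on Bradlow's stability of pairs. Lemma 4 adapts the blow-up argument of [UY]. Monotone iteration and Theorem C follow the scalar pattern of [KW]. The matrix convexity used in Lemma 1 is classical (Kiefer, Lieb–Ruskai). Estimates like Lemma 3 go back to Donaldson, Simpson and Bando–Siu, and its averaging argument is familiar from Liouville theorems for harmonic maps.

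For indefinite $P$ without (Q), the problem contains Nirenberg's problem, and nothing is claimed about it.

## 2. Preliminaries

Write $\omega=\sqrt{-1}g_{i\bar j}dz^i\wedge d\bar z^j$ and $\Delta=g^{i\bar j}\partial_i\partial_{\bar j}$. Since $\omega$ is Gauduchon, $\Delta f=\varphi$ is solvable if and only if $\int\varphi=0$. Also $\operatorname{osc}f\le C\sup|\Delta f|$. We use standard linear elliptic theory [GT].

We write $S_t(h)=S(h)+th$. This is the operator $S$ for the function $\lambda-t$, so all general statements about $S$ apply to it.

### 2.1 Identities

In a holomorphic frame write $h(v,w)=w^\dagger hv$. At a point where $g_{i\bar j}=\delta_{ij}$,
$$S(h)=-\Delta h+\sum_i\Big((\partial_ih)^\dagger h^{-1}\partial_ih+(\theta_i^\dagger h)^\dagger h^{-1}(\theta_i^\dagger h)-\theta_i^\dagger h\theta_i\Big)-\lambda h. \tag{2}$$

Fix a reference metric $k$, and use it for adjoints, norms and the Chern connection $\nabla$. For an endomorphism $U$ and an endomorphism-valued one-form $X$, put
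$$D'U=\nabla^{1,0}U+[\theta^*,U],\qquad \delta X=g^{i\bar j}\big(-\partial_{\bar j}X_i+[\theta_i,X_{\bar j}]\big).$$
If $H=k^{-1}h$, the Chern connection of $h$ is $\nabla+H^{-1}\nabla^{1,0}H$, and $\theta^{*h}=H^{-1}\theta^*H$. This gives the first formula below. The second follows by differentiating $k^{-1}S(h)=HK_h$ at $H=\mathrm{Id}$:
$$K_h=K_k+\delta(H^{-1}D'H),\qquad k^{-1}L_k(kU)=\delta D'U+UK_k. \tag{3}$$

If $V=V^*$ and $\operatorname{tr}(VX^{1,0})=\partial\varphi$, the Leibniz rule and cyclicity of the trace give
$$\operatorname{tr}(V\delta X)=\langle X,D'V\rangle-\Delta\varphi. \tag{4}$$

Let $U=U^*$ have eigenvalues $u_a$, and let $f$ be a smooth real function. In a unitary eigenbasis at a point,
$$(D'f(U))_{ab}=f[u_a,u_b]\,(D'U)_{ab}, \tag{5}$$
where $f[x,y]=(f(x)-f(y))/(x-y)$ and $f[x,x]=f'(x)$. If $\Phi'=f$, then $\operatorname{tr}(f(U)\nabla^{1,0}U)=\partial\operatorname{tr}\Phi(U)$. Hence (4) gives
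$$\int\operatorname{tr}\big(f(U)\,\delta D'U\big)=\int\sum_{a,b}f[u_a,u_b]\,|(D'U)_{ab}|^2. \tag{6}$$

We also need the Uhlenbeck–Yau inequality: for $0<\sigma\le1$,
$$\operatorname{tr}\big(H^\sigma(K_h-K_k)\big)+\sigma^{-1}\Delta\operatorname{tr}H^\sigma\ \ge\ |H^{-\sigma/2}D'H^\sigma|^2. \tag{7}$$
To check it, let $u_a$ be the eigenvalues of $H$ and $q_{ab}$ the divided differences of $x^\sigma$. By (3)–(5), the left side is $\sum u_a^{-1}q_{ab}|(D'H)_{ab}|^2$. The right side is $\sum u_a^{-\sigma}q_{ab}^2|(D'H)_{ab}|^2$. Concavity of $x^\sigma$ gives $0<q_{ab}\le u_a^{\sigma-1}$, which proves (7).

If $V=V^*$ and $D'V=0$, then separating types and taking adjoints shows that $V$ is parallel and commutes with $\theta$. Its eigenbundles split $(E,\theta)$ holomorphically and $k$-orthogonally. We call the factors of such splittings *orthogonal summands*.

### 2.2 Two quoted results

**Chern–Weil formula** ([S, Lemma 3.2]; for Gauduchon metrics see [LT1, Br]). If $\pi$ is the $k$-orthogonal projection onto a subsheaf $F$, defined where $F$ is a subbundle, then
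$$d(F)=\int\big(\operatorname{tr}(K_k\pi)-|D'\pi|^2\big),\qquad d(E/F)=\int\big(\operatorname{tr}(K_k(1-\pi))+|D'\pi|^2\big). \tag{8}$$
The Higgs case follows from the case $\theta=0$, because invariance of $F$ gives $\operatorname{tr}([\theta_i,\theta_i^*]\pi)=|[\theta_i^*,\pi]|^2$.

**Uhlenbeck–Yau regularity** ([UY]; see [LT1] for Hermitian manifolds). Suppose $\pi\in W^{1,2}(\operatorname{End}E)$ satisfies $\pi=\pi^*=\pi^2$ and $(1-\pi)\bar\partial\pi=0$ almost everywhere. Then $\pi$ is almost everywhere the orthogonal projection onto a saturated coherent sheaf $F\subset E$.

If also $(1-\pi)\theta\pi=0$, this $F$ is $\theta$-invariant, since $E/F$ is torsion-free.

## 3. Convexity and the maximum principle

**Lemma 1.**

(a) *For all metrics $h,k$ and constants $c>0$,*
$$S(ch)=cS(h),\quad L_hh=S(h),\quad L_hk\le S(k),\quad S(h+k)\le S(h)+S(k).$$

(b) *Let $h$ be regular, which holds in particular if $S(h)>0$. Then $L_hu\ge0$ implies $u\ge0$, the map $L_h:C^{2,\alpha}\to C^\alpha$ is an isomorphism, and*
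$$S(k)\le S(h)\ \Longrightarrow\ k\le h.$$

*Proof.* (a) Homogeneity is clear from (2), and differentiating it gives $L_hh=S(h)$.

Each nonlinear term of (2) has the shape $T(h)=X(h)^\dagger h^{-1}X(h)$ with $X$ linear. With $a=h^{-1}X(h)$,
$$dT_h(u)=X(u)^\dagger a+a^\dagger X(u)-a^\dagger ua .$$
Therefore
$$T(k)-dT_h(k)=(X(k)-ka)^\dagger k^{-1}(X(k)-ka)\ge0.$$
This proves $L_hk\le S(k)$. It follows that $S(h+k)=L_{h+k}h+L_{h+k}k\le S(h)+S(k)$.

(b) If $S(h)>0$, then $w=h$ shows that $h$ is regular. In general, take $w>0$ with $L_hw>0$.

Suppose $u$ is $C^2$, $L_hu\ge0$ and $u\not\ge0$. Let $s>0$ be least such that $z=u+sw\ge0$. Then $L_hz>0$, and $z(x)v=0$ for some point $x$ and some $v\ne0$.

Choose a holomorphic frame with $h(x)=I$ and $dh(x)=0$. At $x$,
$$L_hz=-\Delta z+\sum_i\big(z\theta_i\theta_i^\dagger+\theta_i\theta_i^\dagger z-\theta_iz\theta_i^\dagger-\theta_i^\dagger z\theta_i\big)-\lambda z.$$
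Extend $v$ as a constant vector. The function $v^\dagger zv$ has a minimum at $x$, and $z(x)v=0$. So $v^\dagger(L_hz)v\le0$ at $x$, a contradiction.

Applying this to $\pm u$ shows that $L_h$ is injective. Its principal part is the scalar operator $-\Delta$, so it has index zero and is an isomorphism. Finally, if $S(k)\le S(h)$, then $L_h(h-k)\ge S(h)-S(k)\ge0$. Hence $h\ge k$. ∎

We call the last implication *comparison*. The next lemma extends it to degenerate tensors.

**Lemma 2.** *If (Q) holds and $S(h)\ge0$, then $h$ is regular.*

*Proof.* Use $h$ as the reference metric. We first show that a smooth form $u=hU$ with $L_hu\ge0$ is nonnegative.

Let $f(s)=-e^{1/s}$ for $s<0$ and $f(s)=0$ for $s\ge0$. This function is smooth and nondecreasing. Put $V=f(U)\le0$. By (3) and (6),
$$0\ge\int\operatorname{tr}(Vh^{-1}L_hu)=\int\sum f[u_a,u_b]\,|(D'U)_{ab}|^2+\int\operatorname{tr}(VUK_h).$$
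Both integrands on the right are nonnegative, because $f$ is nondecreasing, $VU\ge0$ and $K_h\ge0$. So both vanish.

By (5), $D'V=0$, so $\ker V$ and $\operatorname{im}V$ are orthogonal summands. Since $VU$ is positive-definite on $\operatorname{im}V$, we have $K_h=0$ there. Thus $d(E/\ker V)=0$, and (Q) forces $V=0$. Hence $u\ge0$.

Elements of $\ker L_h$ are smooth, so $L_h$ is injective and therefore invertible. Moreover $L_h^{-1}h\ge0$. The form $w=h+L_h^{-1}h$ is positive and satisfies $L_hw=S(h)+h>0$. ∎

## 4. Compactness and degeneration

**Lemma 3.** *Suppose $C^{-1}h_0\le h_m\le Ch_0$ and $|S(h_m)|_{h_0}\le C$. Then a subsequence converges in $C^{1,\alpha}$ to some $h>0$. If also $S(h_m)\to P$ uniformly, with $P$ smooth, then $h$ is smooth and $S(h)=P$.*

*Proof.* It suffices to bound $R_m=\max|\nabla^{h_0}h_m|$. Indeed, (2) then bounds $\Delta h_m$ in local frames, so $h_m$ is bounded in every $W^{2,p}$. We can pass to the limit in (2), and Schauder estimates give smoothness.

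Suppose that $R_m\to\infty$ along a subsequence, with the maximum attained at $x_m\to x$. Choose a holomorphic frame and coordinates near $x$ with $g_{i\bar j}(x)=\delta_{ij}$. Put $u_m(z)=h_m(x_m+z/R_m)$.

The matrices $u_m$, $u_m^{-1}$ and $du_m$ are uniformly bounded, and $|du_m(0)|$ is bounded away from zero. By (2),
$$g^{i\bar j}(x_m+z/R_m)\big(\partial_i\partial_{\bar j}u_m-\partial_{\bar j}u_m\,u_m^{-1}\partial_iu_m\big)=O(R_m^{-2}).$$
By interior $W^{2,p}$ estimates, a subsequence converges in $C^1_{\rm loc}(\mathbb C^n)$. The limit $u$ is nonconstant, and $u$ and $u^{-1}$ are bounded. It solves the first equation below, so it is smooth, and the second follows by differentiation. Here $\Delta_0=\sum\partial_i\partial_{\bar i}$:
$$\Delta_0u=\sum_i(\partial_iu)^\dagger u^{-1}\partial_iu\ge0,\qquad \Delta_0(u^{-1})=\sum_iu^{-1}(\partial_iu)\,u^{-1}(\partial_iu)^\dagger u^{-1}\ge0 .$$

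For a bounded subharmonic function, the averages over balls of radius $R$ converge as $R\to\infty$. The limit is independent of the centre and dominates the function. Apply this to $v^\dagger uv$ and $v^\dagger u^{-1}v$ for all constant vectors $v$. The averages of $u$ and $u^{-1}$ then converge to matrices $A$ and $B$ with $u\le A$ and $u^{-1}\le B$.

Since $A-u\ge0$, we have $|u^{-1}-A^{-1}|\le C\operatorname{tr}(A-u)$. The averages of the right side tend to zero, so $B=A^{-1}$. Then $u^{-1}\le A^{-1}$ gives $u\ge A$. Thus $u\equiv A$, a contradiction. ∎

**Lemma 4.** *Let $h_m$ be metrics with $K_{h_m}\le C\,\mathrm{Id}$. Put*
$$H_m=h_0^{-1}h_m,\qquad \rho_m=\max_M\operatorname{tr}H_m,\qquad G_m=H_m/\rho_m.$$
*After passing to a subsequence, $G_m\to G$ almost everywhere, and there is a subsheaf $F\ne E$ with $F_x=\ker G(x)$ almost everywhere and*
$$d(E/F)\le\liminf_{\sigma\downarrow0}\ \liminf_{m\to\infty}\int\operatorname{tr}(K_{h_m}G_m^\sigma). \tag{9}$$

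*Proof.* Use $h_0$ as the reference metric. We have $0<G_m\le1$. Both $K_{h_m}$ and $G_m^\sigma$ are $h_m$-self-adjoint, so $\operatorname{tr}(K_{h_m}G_m^\sigma)\le C\operatorname{tr}G_m^\sigma$. Apply (7) to $h_m/\rho_m$ and integrate:
$$\int|D'G_m^\sigma|^2\le\int|G_m^{-\sigma/2}D'G_m^\sigma|^2\le\int\operatorname{tr}\big((K_{h_m}-K_{h_0})G_m^\sigma\big)\le C'. \tag{10}$$
The constant $C'$ is independent of $m$ and of $\sigma\in(0,1]$. The $G_m^\sigma$ are self-adjoint, so they are uniformly bounded in $W^{1,2}$. Pass to a subsequence with $G_m\to G$ in $L^2$ and almost everywhere.

For $\sigma=1$, inequality (7) gives $\Delta\operatorname{tr}G_m\ge-C\operatorname{tr}G_m$. The local maximum principle [GT, Theorem 9.20] yields
$$1=\max\operatorname{tr}G_m\le C\|\operatorname{tr}G_m\|_{L^2}.$$
Hence $G\neq0$ in $L^2$.

For each $\sigma$, we have $G_m^\sigma\to G^\sigma$ boundedly almost everywhere, and therefore weakly in $W^{1,2}$. As $\sigma\downarrow0$, we have $G^\sigma\to1-\pi$ in the same senses, where $\pi$ is the orthogonal projection onto $\ker G$.

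Now write
$$\pi D'G_m^\sigma=(\pi G_m^{\sigma/2})\,(G_m^{-\sigma/2}D'G_m^\sigma).$$
The first factor tends to zero in $L^2$, and the second is bounded in $L^2$ by (10). So $\pi D'G^\sigma=0$. Letting $\sigma\downarrow0$ gives $\pi D'\pi=0$.

Taking adjoints of the two type components, we obtain
$$(1-\pi)\bar\partial\pi=(\bar\partial\pi)\pi=0,\qquad(1-\pi)\theta\pi=0.$$
By the regularity theorem, $\pi$ defines a subsheaf $F$. It is not $E$, because $G\ne0$.

Finally, (10) and weak lower semicontinuity give
$$\int\big(\operatorname{tr}(K_{h_0}G^\sigma)+|D'G^\sigma|^2\big)\le\liminf_m\int\operatorname{tr}(K_{h_m}G_m^\sigma).$$
Let $\sigma\downarrow0$ and use (8) to obtain (9). ∎

## 5. The cases $P>0$ and $P=0$

The two propositions here are not claimed as new. We prove them because we need them with a variable $\lambda$ and a possibly non-integrable Higgs field.

**Proposition 5** ([FWYY] for $\lambda=0$). *If $S(h_+)>0$ for some metric $h_+$, then (1) is solvable for every $P>0$.*

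*Proof.* Put $P_s=(1-s)S(h_+)+sP$. The set of $s\in[0,1]$ for which $S(h)=P_s$ is solvable contains $0$. It is open by Lemma 1(b), the implicit function theorem and elliptic regularity.

Choose $C$ with $C^{-1}S(h_+)\le P_s\le CS(h_+)$ for all $s$. By comparison, every solution satisfies $C^{-1}h_+\le h\le Ch_+$. So the set is closed by Lemma 3. ∎

**Proposition 6.**

(a) *The following are equivalent: (Q); the inequality $\int\lambda<\mu_{\min}$; the existence of a metric with $S(h)>0$.*

(b) *If $(E,\theta)$ is stable and $d(E)=0$, then $S(h)=0$ is solvable.*

*Proof.* Let $T$ be the set of real $t$ such that $S_t(h)>0$ for some $h$. It is nonempty, open and upward closed. Every $t\in T$ satisfies $d(E)+rt>0$. So $T=(t_*,\infty)$ for a finite $t_*$.

Take $t_m\downarrow t_*$, and solve $S_{t_m}(h_m)=h_0$ by Proposition 5. Since $S_{t_{m+1}}(h_m)\le h_0$, comparison gives $h_m\le h_{m+1}$. In the notation of Lemma 4,
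$$H_m\ge c>0,\qquad K_{h_m}=H_m^{-1}-t_m .$$
We have $\rho_m\to\infty$. Otherwise Lemma 3 would solve $S_{t_*}(h)=h_0$, although $t_*\notin T$. Hence, for fixed $\sigma\in(0,1]$,
$$\operatorname{tr}(H_m^{-1}G_m^\sigma)=\rho_m^{-\sigma}\operatorname{tr}H_m^{\sigma-1}\to0$$
uniformly. Lemma 4 now gives a subsheaf $F\ne E$ with
$$d(E/F)\le-t_*\operatorname{rk}(E/F). \tag{11}$$

(a) If (Q) holds, then (11) gives $t_*<0$, so some metric has $S(h)>0$. If $S(h)>0$, then $K_h\ge c>0$, and (8) gives $\mu_{\min}\ge\int\lambda+c$. Finally, $\int\lambda<\mu_{\min}$ implies (Q) by definition.

(b) Since $d(E)=0$, we have $t_*\ge0$. Stability and (11) force $F=0$ and $t_*=0$. So $G$ is invertible almost everywhere.

The functions $\Delta\log\det G_m=\operatorname{tr}(K_{h_0}-K_{h_m})$ are uniformly bounded. So $\log\det G_m$ has uniformly bounded oscillation. It converges almost everywhere to a finite limit, and is therefore uniformly bounded. Together with $G_m\le1$, this gives $G_m\ge c'>0$.

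Now $S(h_m/\rho_m)=h_0/\rho_m-t_mh_m/\rho_m\to0$ uniformly, and Lemma 3 applies. ∎

## 6. Proof of Theorem A

**Step 1: (Q) and (N) imply existence.** By Propositions 5 and 6, there are metrics $h_m$, $m\ge1$, with
$$S(h_m)=P+h_0/m.$$
By comparison they decrease in $m$. Put $H_m=h_0^{-1}h_m$ and $\tau_m=\max\operatorname{tr}H_m^{-1}$. If $\tau_m$ is bounded, Lemma 3 gives a solution. Suppose instead that $\tau_m\to\infty$.

Consider the dual Higgs bundle $(E^*,-\theta^T)$ with the function $-\lambda$, and write $d^\vee$ for its twisted degree. The dual metrics satisfy $K_{h_m^\vee}=-K_{h_m}^T\le0$. Their endomorphisms relative to $h_0^\vee$ are $(H_m^{-1})^T$.

Apply Lemma 4 to these metrics. All integrals on the right of (9) are nonpositive. So, along a subsequence, $\Gamma_m=H_m^{-1}/\tau_m$ converges almost everywhere to some $\Gamma\ge0$, and there is a subsheaf $\widetilde F\subsetneq E^*$ with
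$$\widetilde F_x=\ker\Gamma(x)^T\ \text{ a.e.},\qquad d^\vee(E^*/\widetilde F)\le0.$$
Its annihilator $F=(E^*/\widetilde F)^*\subset E$ is nonzero, saturated and $\theta$-invariant. It satisfies
$$F_x=\operatorname{im}\Gamma(x)\ \text{ a.e.},\qquad d(F)=-d^\vee(E^*/\widetilde F)\ge0.$$

On the other hand, the trace of the equation gives
$$d(E)=\int\operatorname{tr}K_{h_m}\ge\int\operatorname{tr}(h_m^{-1}P)=\tau_m\int\operatorname{tr}(\Gamma_mh_0^{-1}P)\geq 0.$$
Divide by $\tau_m$ and pass to the limit to get $\int\operatorname{tr}(\Gamma h_0^{-1}P)=0$. Both $\Gamma$ and $h_0^{-1}P$ are nonnegative, so $P$ vanishes on $\operatorname{im}\Gamma$ almost everywhere. By continuity, $F$ is $P$-null. This contradicts (N).

**Step 2: uniqueness.** Under (Q), every solution is regular by Lemma 2. Comparison then gives uniqueness and the last assertion of part (1).

**Step 3: sufficiency in part (2).** Take the direct sum of the solution on $E'$ from Step 1 and the metrics from Proposition 6(b) on the stable summands of $E''$.

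**Step 4: necessity.** Let $h$ be a solution, so that $K_h\ge0$. Use $h$ as the reference metric.

Suppose the projection $\pi$ onto a subsheaf satisfies $D'\pi=0$ where it is defined. Then $\pi$ is holomorphic there and extends across the singular set by Hartogs' theorem. So that subsheaf is an orthogonal summand.

Choose a $P$-null orthogonal summand $E''$ of maximal rank, possibly zero, and let $E'=(E'')^\perp$. Then $P=S(h)$ splits as $P'\oplus0$, and $E'$ has no nonzero null orthogonal summand. Apply (8) on $E'$.

* If $F\ne E'$ and $d(E'/F)\le0$, then $D'\pi=0$ and $\operatorname{tr}(K_h(1-\pi))=0$. So $F^\perp\subset E'$ is a nonzero null orthogonal summand.
* If $F\ne0$ is null and $d(F)\ge0$, then $D'\pi=0$. So $F$ is a nonzero null orthogonal summand.

Both are impossible, so $(E',P')$ satisfies (Q) and (N).

On $E''$ we have $K_h=0$. Split $E''$ into orthogonal summands that cannot be split further. Each has $d=0$. By (8), each of its nonzero proper subsheaves has $d<0$, so it is stable. This proves part (2).

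If $E''\ne0$, rescaling $h$ on $E''$ gives other solutions. So a unique solution forces $E=E'$, which completes part (1). ∎

## 7. Proof of Theorem B

**Equivalence of (a) and (b), and the greatest solution.** Clearly (a) implies (b). Conversely, let $k$ be a subsolution.

By Proposition 6 and scaling, there is a metric $h_1$ with $S(h_1)>0$ and $S(h_1)\ge P$. By comparison, $h_1$ dominates every subsolution. Fix $t>0$ with $P+tk>0$.

Suppose inductively that $S(h_m)\ge P$ and that $h_m$ dominates every subsolution. Then $P+th_m>0$, and Proposition 5 gives a metric $h_{m+1}$ with
$$S_t(h_{m+1})=P+th_m.$$
For every subsolution $k'$,
$$S_t(k')\le P+th_m=S_t(h_{m+1})\le S_t(h_m).$$
Comparison for $S_t$ gives $k'\le h_{m+1}\le h_m$. Also
$$S(h_{m+1})=P+t(h_m-h_{m+1})\ge P,$$
so the induction continues.

Thus $k\le h_m\le h_1$, and $S(h_m)$ is bounded. By Lemma 3 and monotonicity, the whole sequence converges uniformly. Hence $S(h_m)\to P$ uniformly. By Lemma 3 the limit $h_P$ is a smooth solution, and it dominates every subsolution.

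**Part (2).** If $P\le P'$, then $h_P$ is a subsolution for $P'$. So $P'\in\mathcal C$ and $h_P\le h_{P'}$.

For $P,P'\in\mathcal C$, Lemma 1(a) gives $S(h_P+h_{P'})\le P+P'$. So $P+P'\in\mathcal C$ and $h_P+h_{P'}\le h_{P+P'}$. Together with $h_{cP}=ch_P$ for $c>0$, this proves convexity of $\mathcal C$ and concavity of $P\mapsto h_P$.

**Part (3).** If $P$ is a $C^\infty$-interior point, then $P-\varepsilon h_0\in\mathcal C$ for small $\varepsilon>0$. So $S(k)<P$ for some $k$. Conversely, such a strict inequality persists under $C^0$-small changes of $P$. In either topology, therefore,
$$\mathcal C^\circ=\{P:\ S(k)<P\text{ for some metric }k\}.$$

Let $h$ be regular, with $w>0$ and $L_hw>0$. For small $\varepsilon>0$,
$$S(h-\varepsilon w)=S(h)-\varepsilon L_hw+O(\varepsilon^2)<S(h).$$
So $S(h)\in\mathcal C^\circ$. By comparison $h=h_{S(h)}$, which gives injectivity.

Conversely, suppose $S(k)<P$ and put $h=h_P$. Then $h-k\ge0$ and $L_h(h-k)\ge P-S(k)>0$. The form $w=h-k+\varepsilon h$, with $\varepsilon>0$ small, shows that $h$ is regular. This gives surjectivity.

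The last assertion of part (3) follows from Theorem A and Lemma 2.

**Equivalence of (a) and (c).** If $S(h)=P$ and $k$ is regular, then $L_kh\le P$. By Lemma 1(b), $L_k^{-1}P\ge h$. This proves (c).

Now assume (c), and suppose that $P\notin\mathcal C$. The set of $s$ with $P+sh_0\in\mathcal C$ is upward closed and contains all large $s$. Its infimum $s_*$ is nonnegative.

Take $s_m\downarrow s_*$ with $s_m>s_*$. Then $P+s_mh_0\in\mathcal C^\circ$, so the greatest solutions $h_m$ are regular. They decrease in $m$. Put $w_m=L_{h_m}^{-1}h_0\ge0$. Since $L_{h_m}h_m=P+s_mh_0$,
$$h_m=L_{h_m}^{-1}P+s_mw_m\ge ch_0+s_mw_m. \tag{12}$$
By Lemma 3, a subsequence converges in $C^{1,\alpha}$ to a smooth metric $h$ with $S(h)=P+s_*h_0$. As $P\notin\mathcal C$, we must have $s_*>0$.

Then (12) bounds $w_m$ in $C^0$. By (2), the coefficients of $L_{h_m}$ involve at most first derivatives of $h_m$, so they converge in $C^\alpha$. By Schauder estimates, a subsequence of $w_m$ converges in $C^2$ to a form $w\ge0$ with $L_hw=h_0$. This $w$ is smooth.

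For small $\varepsilon>0$, the form $w+\varepsilon h$ shows that $h$ is regular. Hence $P+s_*h_0\in\mathcal C^\circ$, contradicting the definition of $s_*$.

**Part (4).** Choose a smooth real function $\psi$ such that $a=\int|\partial\psi|^2$ satisfies $K_{h_0}<a\,\mathrm{Id}$. Put $\varphi=e^\psi$. Since $\int\Delta\varphi/\varphi=a$, we can solve $\Delta f=\Delta\varphi/\varphi-a$.

The metric $h=e^{-f}h_0$ has $K_h=K_{h_0}+\Delta f<\Delta\varphi/\varphi$. By (3),
$$h^{-1}L_h(\varphi h)=\varphi K_h-\Delta\varphi<0.$$
Let $P=S(h)$. For small $\varepsilon>0$ we get $S((1+\varepsilon\varphi)h)<P$. Hence $P\in\mathcal C^\circ$ and $h_P\ge(1+\varepsilon\varphi)h>h$. So $h$ and $h_P$ are distinct solutions. ∎

## 8. Proof of Theorem C

Every constant $\lambda<\mu_{\min}$ satisfies (Q), so Theorem B applies to it.

**Part (1).** A solution for $\lambda$ is a subsolution for every $\lambda'\in(\lambda,\mu_{\min})$. Apply Theorem B(1).

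**Part (2).** Sufficiency follows from Theorem A.

For necessity, let $S$ be the operator with $\lambda=0$. Suppose $S_t(h_t)=P$ is solvable for all large $t$, and choose $A>0$ with $P\le Ah_0$. For large $t$ we have $S_t(h_0)\ge th_0/2$, so $S_t(2Ah_0/t)\ge Ah_0$. Comparison gives
$$0<h_t\le 2Ah_0/t.$$
By Lemma 1(a),
$$P\ge S(h_t)\ge L_{h_0}h_t.$$
Since $h_t\to0$ uniformly, the right side tends to zero as a distribution. Hence $P\ge0$.

If $F\ne0$ were a null subsheaf, (8) with $\lambda=-t$ would give $\mu(F)\le-t$ for all large $t$. This is impossible.

**Part (3).** Here $\mu_{\min}=\mu(E)=:\mu$. Use $h_E$ as the reference metric.

Suppose $h$ solves (1) for some $\lambda<\mu$, and let $H=h_E^{-1}h$. Since $K_{h_E}=(\mu-\lambda)\mathrm{Id}$, integrating (7) with $\sigma=1$ gives
$$\int\operatorname{tr}(h_E^{-1}P)=\int\operatorname{tr}(HK_h)\ge(\mu-\lambda)\int\operatorname{tr}H>0.$$

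Conversely, suppose this integral is positive. Now let $S$ be the operator with $\lambda=\mu$, so that $S(h_E)=0$. By (3), its linearization $L$ at $h_E$ is $L(h_EU)=h_E\,\delta D'U$.

If $L(h_EU)=0$, then (6) with $f(s)=s$ gives $D'U=0$. By stability, $U$ is a constant scalar. So $\ker L=\mathbb Rh_E$. Since $L$ has index zero, its range has codimension one. By (6) with $f=1$, the range is exactly
$$\Big\{v:\ \int\operatorname{tr}(h_E^{-1}v)=0\Big\}.$$

We can therefore write $P=Lu+ch_E$ with $u$ smooth and $c>0$. For small $\varepsilon>0$, the metric $k=\varepsilon^{-1}(h_E+\varepsilon u)$ satisfies
$$S(k)=Lu+O(\varepsilon)<P.$$
Fix such a $k$. For $\lambda<\mu$ close enough to $\mu$, we still have $S(k)+(\mu-\lambda)k<P$. So $k$ is a subsolution for this $\lambda$, and Theorem B gives $\lambda\in I(P)$. ∎
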